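\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\title{A Necessary and Sufficient Criterion\\ for Carrying a Pure Contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\bdry}{\partial}

\begin{document}
\maketitle

\begin{abstract}
We characterize the closed branched surfaces in an oriented 3-manifold which carry a pure positive contamination, and we show that an algorithm decides this property. We also strengthen the sufficient condition of Oertel and \'Swi\c atkowski: among untwisted surfaces of contact, only embedded discs need be excluded. An example shows that for twisted surfaces of contact it is not enough to exclude discs.
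\end{abstract}

\section{Introduction}

Throughout, $B$ is a compact connected branched surface without boundary, with generic branch locus, embedded in an oriented 3-manifold $M$. Our terminology follows \cite{OS}. Thus $N(B)$ is the usual fibered neighborhood, $V=V(B)$ results from it by shrinking the vertical boundary annuli to {\it cusp curves}, and $\pi:V\to B$ collapses the fibers. Near a cusp curve the smooth model for $V$ is $\R^3$ slit along a horizontal half-plane, with vertical fibers. The {\it thick side} of a branch curve is the side on which $B$ is one-sheeted. At a double point, the {\it thick quadrant} is the one on the thick side of both curves. A local orientation of the fibers, together with the orientation of $M$, orients every surface transverse to them. Words such as ``below'' and ``positive direction'' refer to such a choice, but our conditions will not depend on it.

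A {\it positive contamination} carried by $B$ is a smooth positive confoliation on $V$, transverse to the fibers and tangent to the horizontal boundary $\bdry_hV$. It is {\it pure} if it is contact in $\intr V$. An {\it isc}, or immersed surface of contact, is a compact surface immersed in $N(B)$ transverse to the fibers, with nonempty boundary lying in $\bdry_vN(B)$. A {\it disc of contact} is an isc which is an embedded disc. The boundary of a {\it tisc}, or twisted isc, has in addition at least one corner. At a corner it jumps from one cusp curve to another along the fiber over a double point, and the interior angle is $\pi/2$ modulo $2\pi$. The tisc is {\it negative} if its positively oriented boundary always jumps down, and {\it positive} if it always jumps up. A double point is {\it negative} if the boundary of its thick quadrant jumps down there.

The main theorem of Oertel and \'Swi\c atkowski \cite{OS} states that $B$ carries a pure positive contamination if it has no negative tisc and no isc. (We quote the arXiv version. A correction \cite{OSc} appeared later. We have not had access to its text, and we use the main theorem of neither paper.) Our purpose is to replace this by a condition which is also necessary. To state it we need some definitions.

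Fix a smooth triangulation of $B$ in which the branch locus is a subcomplex and no edge joins two double points. The {\it marked points} of the fiber $I_v$ over a vertex $v$ are its two ends and its cusp points. Over a triangle $E$ lies a {\it box} $E\times I$. Over an edge lies a rectangle, which is cut in two by a {\it cusp arc} if the edge is in the branch locus. We call the resulting rectangles {\it panels}. A {\it connection} assigns to each panel a homeomorphism between its two vertical sides, taking top to top. Going once around the box over $E$ in the positive direction, we obtain the {\it holonomy} $h_E:I\to I$. The connection is {\it nonpositive} if $h_E\le\id$ for all $E$. It is {\it negative} if $h_E(z)<z$ for all $E$ and all $z\in\intr I$. Identify each $I_v$ with an interval whose integer points are the marked points. The connection is {\it piecewise projective} if each of its maps consists of finitely many fractional linear pieces.

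A {\it horizontal graph} has its vertices in the fibers $I_v$. Its edges are arcs crossing panels from one vertical side to the other, those in any one panel being disjoint. We require that it contain the tops and bottoms of all panels. A vertex is {\it complete} if it has an arc in every panel containing it. The graph has {\it depth $n$} if all vertices at distance less than $n$ from the marked points are complete. It is {\it descending} if every path in it which starts at an interior height of a box, and goes once around that box in the positive direction, ends strictly below its starting point. If the path is also allowed to close up, the graph is {\it weakly descending}. One may think of a horizontal graph as a finite or infinite splitting of $B$ performed over the 1-skeleton.

A sphere or a projective plane carries no pure contamination, since by Lemma \ref{induced} the two hemispheres impose opposite inequalities on the holonomy of the equator. These two surfaces must therefore be set aside.

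\begin{thm}\label{main}
Suppose $B$ is not a sphere or a projective plane. The following are equivalent:
\begin{enumerate}
\item[(1)] $B$ carries a pure positive contamination;
\item[(2)] for every $n$ there is a finite descending graph of depth $n$;
\item[(3)] $B$ has a negative piecewise projective connection.
\end{enumerate}
\end{thm}

Condition (3) provides a finite certificate when the answer is yes, and condition (2) provides one when the answer is no.

\begin{thm}\label{algorithm}
There is an algorithm which decides whether a given branched surface $B\subset M$ carries a pure positive contamination.
\end{thm}

We have no explicit bound for its running time. The next result gives conditions which are easier to check. Part (a) removes from the theorem of \cite{OS} the hypothesis on all iscs other than embedded discs.

\begin{thm}\label{tisc}
Suppose $B$ is not a sphere or a projective plane, and has no disc of contact. Then $B$ carries a pure positive contamination in each of the following cases:
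\begin{enumerate}
\item[(a)] $B$ has no negative tisc;
\item[(b)] $B$ fully carries a lamination;
\item[(c)] $B$ carries a positive contamination.
\end{enumerate}
\end{thm}

The hypothesis on discs cannot be omitted. A branched surface without double points has no tisc, and if one of its sectors is a disc of contact then it carries no pure contamination. It is remarked in \cite[Section 3]{OS} that the method there appears to need tiscs other than discs. We show that they are needed by any method.

\begin{thm}\label{example}
There is a branched surface $B$ in a closed oriented 3-manifold such that no isc and no tisc of either sign is a disc, and yet $B$ carries no positive contamination. A finite cover of $B$ carries a pure positive contamination.
\end{thm}

Several of our ideas come from earlier work. The rule of splitting first at the oldest place is from \cite{OS}. Zannad \cite{Za} adapted the method of that paper to give a sufficient condition for carrying a lamination. Running two searches in tandem, with a compactness argument behind one of them, is the plan used by Agol and Li \cite{AL} to detect essential laminations. Eliashberg and Thurston \cite{ET} showed how attracting holonomy produces contact regions. Bowden \cite{Bo} and Kazez and Roberts \cite{KR} extended this to $C^0$ foliations, and Massoni and Zung \cite{MZ} to $C^0$ foliations transverse to a boundary. Sections \ref{moves}--\ref{minimal} follow the outline of these arguments. We cannot quote them, because our starting object is not a foliation and the cusp curves must remain tangent to the plane field. Inequalities between interval homeomorphisms are used by Zung \cite{Zu} to study structures transverse to pseudo-Anosov flows, and the interplay of open and closed conditions is a theme of \cite{MZ}. Finally, Calegari \cite{Ca} used Seifert manifolds to find branched surfaces which carry a lamination only in a finite cover. Our example is of the same kind.

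In Sections \ref{graphs}--\ref{seifert} we deduce the four theorems from two propositions. The first of these is proved in Sections \ref{moves}--\ref{spread}, and the second in Section \ref{purify}.

\section{Graphs and Proof of Theorems \ref{main} and \ref{algorithm}}\label{graphs}

Here are the two propositions.

\begin{prop}\label{key}
Suppose $B$ is not a sphere or a projective plane, and has a nonpositive connection. Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] each cusp point at an interior height of a box is moved by the holonomy of that box;
\item[(ii)] $B$ has no disc of contact.
\end{enumerate}
Then $B$ has a negative piecewise projective connection.
\end{prop}

\begin{prop}\label{smooth}
If $B$ has a negative piecewise projective connection, then it carries a pure positive contamination.
\end{prop}

We need two simple sources of connections.

\begin{lemma}\label{induced}
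A positive contamination induces a nonpositive connection, which is negative if the contamination is pure.
\end{lemma}

\begin{proof}
Follow the line field cut out on each panel. In a box, take polar coordinates in which $E$ is star-shaped, and a fiber coordinate $z$ constant along the tangent lifts of the rays. The plane field is $\ker(dz+f\,d\theta)$, with $f=0$ at $r=0$ and $\bdry f/\bdry r\ge0$. The inequality is strict at contact points with $r>0$. Along $\bdry E$ we have $dz=-f\,d\theta$, and the lemma follows.
\end{proof}

Only the order of the vertices in each fiber matters in a horizontal graph, and we allow ourselves to reposition them.

\begin{lemma}\label{extend}
A countable weakly descending graph, all of whose vertices are complete, extends to a nonpositive connection.
\end{lemma}

\begin{proof}
Insert a copy of $\mathbb Q$ on each side of each vertex, oriented away from it. At an end of $I_v$ do this only on the inner side. We obtain countable dense orders with endpoints, and we identify their completions with the intervals $I_v$. The arcs in a panel give a monotone bijection of vertices. Extend it by the identity on the copies of $\mathbb Q$, and then by continuity. A copy of $\mathbb Q$ is moved down by $h_E$ if its vertex is, and otherwise it is fixed pointwise.
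\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). The orbits of the marked points under the connection of Lemma \ref{induced} form a descending graph with all vertices complete. Its finite subgraphs give (2).

Assume (2). In a graph of depth $n$, keep only the tops and bottoms of panels and the arcs having an endpoint at distance less than $n$ from the marked points. The size of this truncation is bounded in terms of $n$, so it has finitely many possible combinatorial types. By K\"onig's lemma there is a nested sequence of such truncations. Their union is a descending graph with all vertices complete. Lemma \ref{extend} gives a nonpositive connection satisfying (i), and Proposition \ref{key} gives (3).

Finally, (3) implies (1) by Proposition \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
The input is the gluing pattern of the oriented boxes. If $B$ is a sphere or a projective plane, answer no. Otherwise perform two tests for $n=1,2,\dots$ in turn. First list the truncated graphs of depth $n$, and answer no if none is descending. Then ask whether there is a negative connection with at most $n$ fractional linear pieces on each panel, and answer yes if there is. This question is a first order sentence about real numbers, so it is decidable by Tarski's theorem \cite{Ta}. By Theorem \ref{main} the procedure stops, with the correct answer.
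\end{proof}

\section{Heights and Proof of Theorem \ref{tisc}}\label{heights}

We turn the absence of negative tiscs into a rule for deciding whether one arc should pass over or under another. We will assign a real {\it height} $H(x)$ to each cusp point $x$ in a fiber $I_v$, and a real number $\omega(e)$ to each directed edge $e$. All these numbers change sign when the orientation of the fibers is reversed, and $\omega(e)$ also changes sign when $e$ is reversed.

\begin{lemma}\label{farkas}
If $B$ has no negative tisc, then $H$ and $\omega$ can be chosen so that:
\begin{enumerate}
\item[(H1)] $\omega(\bdry E)\le0$ for each triangle $E$;
\item[(H2)] $H(y)\le H(x)+\omega(e)$ for each cusp arc from $x$ to $y$ over an edge $e$, directed as the boundary of the triangle on its thick side;
\item[(H3)] $H(y)<H(x)$ if $x,y$ are the upper and lower cusp points over a negative double point.
\end{enumerate}
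\end{lemma}

\begin{proof}
Otherwise, by Farkas' lemma, some combination of these inequalities with nonnegative integer coefficients $w_E,b_e,c_p$, where not all $c_p$ vanish, reduces to $0<0$. Consider the coefficient of $\omega(e)$. It shows that $w$ is constant on each sector, and that at a branch edge $b_e$ is the weight on the thick side minus the two weights on the other side. Now consider the coefficient of $H(x)$. It shows that $b$ is constant along each branch curve, except at negative double points $p$. There $b$ is larger by $c_p$ on the edge bordering the thick quadrant.

These are the negative tisc equations and inequalities of \cite[Section 2]{OS}, and by \cite[Lemma 2.1]{OS} a solution yields a negative tisc. To see this directly, take $w_E$ copies of each triangle. Around each vertex they can be grouped into discs, half-discs bounded by cusp curves and, at $p$, exactly $c_p$ copies of the thick quadrant. Gluing them accordingly gives an immersed surface. A component with a corner, or its orientable double cover, is a negative tisc.
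\end{proof}

\begin{lemma}\label{greedy}
If (H1)--(H3) can be satisfied, there is a countable weakly descending graph with all vertices complete.
\end{lemma}

\begin{proof}
Begin with the tops and bottoms of the panels. The ends of the fibers $I_v$ are already complete. Number the cusp points in any order. Each vertex created later receives the next free number, and a smaller number is called {\it older}. We treat the numbered vertices in order.

To treat $x$, take in turn each panel in which $x$ lacks an arc. Let $e$ be the edge beneath it, directed away from $x$, and put $t=H(x)+\omega(e)$. The arcs already present confine the other end of the new arc to an open interval $A$. If $A$ contains no vertex, join $x$ to a new vertex of height $t$ in $A$. Otherwise let $z$ be the oldest vertex in $A$. If $t=H(z)$, join $x$ to $z$. If $t>H(z)$, replace $A$ by its part above $z$, and if $t<H(z)$, by its part below $z$; then repeat.

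In the limit all vertices are complete. Each new arc is drawn while its older endpoint is being treated, and $H$ changes along it by exactly $\omega(e)$.

\smallskip\noindent{\it Claim.} Let $xx'$ and $y'y$ be arcs at interior heights of a box, running in the positive direction over the same edge $e$, with $xx'$ above $y'y$. Suppose $x$ is the oldest vertex of $[y',x]$ and $y$ is the oldest vertex of $[y,x']$. Then $H(y)<H(x)+\omega(e)$.
\smallskip

Reversing the fibers and $e$ interchanges the roles of $x$ and $y$ and preserves the assertion. Suppose first that $y'y$ is a cusp arc. Then $x$, being older than $y'$, is a cusp point. So the box lies over the thick quadrant of a double point, and the boundary of this quadrant leaves the double point along the lower cusp curve. The double point is therefore negative, and
$$H(y)\le H(y')+\omega(e)<H(x)+\omega(e).$$
The case where $xx'$ is a cusp arc is symmetric. No cusp arc lies strictly between the two arcs, for then both $x$ and $y$ would be cusp points, and $e$ would join two double points.

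It remains to consider two new arcs in one panel. By symmetry assume $x$ is older than $y$. Then $x$ is the oldest vertex in $[y',x]\cup[y,x']$. So when $xx'$ was drawn, neither $y'y$ nor any arc between the two was present. The vertex $y$ was present, being older than $x'$, and hence it lay in $A$. A vertex $z$ older than $y$ is outside $[y,x']$, so comparison with $z$ neither ends the search nor removes $y$ from $A$. Thus $t$ was eventually compared with $H(y)$. Since $x'$ is above $y$, we have $t>H(y)$. This proves the claim.

Now let $e_0,e_1,e_2$ be the edges of $\bdry E$ in order, and let $h_i$ be the bijection of vertices of the box given by the arcs over $e_i$. Suppose the holonomy moves some vertex up. Then there are triples of vertices at interior heights with
$$x_{i+1}\le h_i(x_i)\qquad(i\in\mathbb Z/3),$$
at least one inequality being strict. Choose such a triple with the least sum of numbers. Then $x_i$ is the oldest vertex of $[h_i^{-1}(x_{i+1}),h_{i-1}(x_{i-1})]$. Indeed, if this interval is not a point, any of its vertices could replace $x_i$.

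If $x_{i+1}=h_i(x_i)$, then $H(x_{i+1})\le H(x_i)+\omega(e_i)$, by (H2) or by construction. If $x_{i+1}<h_i(x_i)$, the claim gives the same inequality strictly. Adding, we get $\omega(\bdry E)>0$, contrary to (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tisc}]
By Propositions \ref{key} and \ref{smooth} it is enough to find a nonpositive connection. In case (a) use Lemmas \ref{farkas}, \ref{greedy} and \ref{extend}. In case (c) use Lemma \ref{induced}. In case (b), thicken leaves and isotope so that the lamination contains $\bdry_hN(B)$. Its complement in $N(B)$ consists of interval bundles. The middle surfaces of those meeting $\bdry_vN(B)$ continue the cusp curves. Their traces on the panels, with the tops and bottoms, form a graph with all vertices complete in which every path around a box closes up. Apply Lemma \ref{extend}.
\end{proof}

\section{An Example}\label{seifert}

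\begin{proof}[Proof of Theorem \ref{example}]
Let $P$ be a pair of pants, with boundary circles $\bdry_1,\bdry_2,\bdry_3$ oriented oppositely to $\bdry P$. Let $M$ be obtained from $P\times\R/\mathbb Z$ by attaching three solid tori with meridians $7[\bdry_i]-[\R/\mathbb Z]$. This is a Seifert manifold with Euler number $\pm3/7$, over an orbifold with Euler characteristic $-4/7$. Pulling back to a closed orientable surface $F$ covering the orbifold gives a finite cover $M'$ of $M$. It is a circle bundle whose Euler number has absolute value less than $|\chi(F)|$. By Wood's theorem \cite{Wo}, $M'$ has a smooth foliation $\mathcal G$ transverse to the circles.

Take finitely many disjoint discs in $M$, transverse to the circles, whose interiors meet every circle. Replace each by three parallel copies. There is $\delta>0$ such that distinct points of these copies on a common circle are more than $\delta$ apart along it. Triangulate each original disc finely, and cover it by the interiors of three families of disjoint small discs, associated with the vertices, edges and triangles. Place the three families in the three copies, in general position. Cutting $M$ along all the small discs gives $V(B)$ for a branched surface $B\subset M$, as in \cite{OS2}. Let $B'$ be its preimage in $M'$.

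If the discs are small enough, each of their lifts to $M'$ lies within $\delta/3$, along the circles, of a plaque of $\mathcal G$. After a fiber-preserving diffeomorphism we may therefore assume that they all lie in leaves. In the universal cover $\R^2\times\R$ the leaves are then the planes $z=\text{const}$, and each cusp curve is the boundary of a horizontal disc which projects injectively to $\R^2$.

An isc or tisc for $B$ or $B'$ which is a disc lifts to this cover. On the boundary of a tisc, $z$ would be constant along the cusp curves and would change in the same direction at every corner. This is impossible. An isc would project to an immersion of a disc in $\R^2$, taking the boundary to a Jordan curve and a collar of the boundary to the outside of that curve. The image would have a frontier point outside the curve, although the immersion is open on the interior. This too is impossible. Since $\mathcal G$ is a positive contamination carried by $B'$, Theorem \ref{tisc} shows that $B'$ carries a pure one.

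Suppose now that $B$ carries a positive contamination. Regluing the discs, we obtain parallel transport of the circles of $M$ along paths in the regular part of the base. Over a small cell whose interior misses the projected cusp curves, $M$ is a cyclic stack of boxes. So by Lemma \ref{induced} the holonomy around the cell, lifted to $\R$, is at most $\id$. The same then holds for any embedded disc in the regular part of the base. Let $f_i:\R\to\R$ be the lifted holonomy along $\bdry_i$. Applying this observation in the 7-fold cover of the $i$-th solid torus gives $f_i^7(z)\le z-1$, and hence $f_i(z)<z$ for all $z$. Applying it to $P$, cut open to a disc, shows that a product of conjugates of the $f_i^{-1}$ is at most $\id$. This is a contradiction.
\end{proof}

\section{Elementary Modifications}\label{moves}

We begin the proof of Proposition \ref{key}. The difficulty is that a nonpositive connection may have trivial holonomy along entire leaves. These leaves have to be destroyed while the cusp curves are kept horizontal.

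A {\it hole} is an open disc whose closure lies in the interior of a triangle. Its {\it wall} is the annulus of fibers over its boundary. Given finitely many holes with disjoint closures, let $V^\circ$ be $V$ minus their preimages. A {\it perforated foliation} is a topological foliation of $V^\circ$, transverse to the fibers and tangent to $\bdry_hV$, whose holonomy around each hole is at most $\id$.

Our nonpositive connection extends to a perforated foliation with one hole in each triangle. We call these holes {\it principal}. We are free to drill further holes with trivial holonomy. Conversely, a perforated foliation restricts to a connection on the panels, and $h_E$ is a product of conjugates of the holonomies of the holes in $E$. So this connection is negative if the holonomy of each principal hole has no interior fixed point.

By a {\it leaf} we mean a leaf in $V^\circ-\bdry V$. A {\it cusp leaf} is one which abuts a cusp curve. A point on a wall is {\it active} if the holonomy of the hole moves it. A leaf is {\it active} if it contains an active point, and {\it flat} otherwise. The union of the active leaves is open.

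A {\it normal} at a point is a germ of a fiber segment issuing from it. Interior points and cusp points have two normals, and other points of $\bdry_hV$ have one. Transport along the foliation makes the set of normals a surface, whose components we call {\it sheets}. A sheet is oriented by its normals. It is unbranched, but it may pass across a cusp curve from a leaf into $\bdry_hV$. Its boundary consists of circles and lines on the walls, and the lines consist of active points. We write $\hat L$ for the sheet $L$ with its boundary circles capped by discs. A representation $\rho:\pi_1(L)\to\mathrm{Homeo}_+(\R)$ is {\it admissible} if each boundary circle, oriented as the boundary of its cap, is sent to a map $\le\id$.

Our first modification is Denjoy's. To {\it blow up} $L$ using $\rho$, insert an interval $[-\infty,\infty]$ at each normal in $L$, attached to the original point at $-\infty$, with summable lengths. Foliate the inserted collar with holonomy $\rho$. If $\rho$ is admissible, the result is again a perforated foliation. Cusp curves remain at $-\infty$, active leaves remain active, and if $L$ contains an active point then all the inserted leaves are active.

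\begin{lemma}\label{reps}
Let $L$ be a sheet.
\begin{enumerate}
\item[(a)] If the loop $\gamma\subset L$ is essential in $\hat L$, there is an admissible $\rho$ such that $\rho(\gamma)$ moves some point up and some point down.
\item[(b)] If $L$ is noncompact and $C$ is a finite set of boundary circles, there is an admissible representation by translations which is nontrivial on exactly those boundary circles which belong to $C$.
\item[(c)] If $L$ is compact and $0\ne\varphi\in H^1(\hat L;\R)$, there is an admissible affine representation with linear part $e^{\varphi}$ which sends every boundary circle to $z\mapsto z-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $\pi_1(\hat L)$ is free or an orientable surface group, so it acts faithfully on $\R$ preserving orientation. Place such an action next to its mirror image.

(b) Use intersection numbers with proper rays issuing from the circles in $C$.

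(c) Choose standard generators $a_i,b_i$ with $\varphi(a_1)\neq0$. Let all of them act linearly except $b_1$. By choosing the translation part of $b_1$ we can make $\prod[a_i,b_i]$ any translation we wish.
\end{proof}

A {\it fence} is an embedded foliated box $[0,1]\times[-1,1]\times J$ in $V^\circ-\bdry V$, where $J$ is a fiber segment, whose two ends lie on walls. To {\it shear} by $g\in\mathrm{Homeo}_+(J)$ is to change the foliation in the fence so that crossing it in the $[-1,1]$ direction has the effect $g$. This inserts $g$ in the holonomy of the hole at the initial end, and $g^{-1}$ in the holonomy at the terminal end.

Suppose a fiber segment $J$ is transported in $V^\circ-\bdry V$ around a loop in $B$, and returns by an increasing map $h$. We call the strip swept out a {\it band} if it is embedded apart from the overlap of $J$ and $h(J)$. A two-sided simple loop in a leaf lies in a band, obtained by taking $J$ short.

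\begin{lemma}\label{kill}
Suppose $J=[a,b]$ sweeps out a band, and $h(a)-a$ and $h(b)-b$ have opposite signs. Then the perforated foliation can be modified near the band so that the new flat leaves are exactly the old flat leaves which miss $(a,b)$.
\end{lemma}

\begin{proof}
Reversing the loop if necessary, assume $h(J)\subset\intr J$. Drill a small hole at the base point, which we take in general position. The band thickens to a fence from this hole to itself. Choose $g<\id$ on $(a,b)$ with $g(h(b))<h(a)$, and shear by $g$. The holonomy of the new hole is $(hgh^{-1})^{-1}g$. For $z\in h(J)$ we have $g(z)<h(a)\le hgh^{-1}(z)$. For other $z\in(a,b)$ we have $g(z)<z=hgh^{-1}(z)$. So the holonomy is $<\id$ on $(a,b)$, and it is the identity elsewhere. A leaf which enters the fence at a level in $(a,b)$ runs along it to an active point. The other leaves are unchanged.
\end{proof}

\section{Leaves near the Boundary}\label{boundary}

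\begin{lemma}\label{cusps}
Under the hypotheses of Proposition \ref{key}, there is a perforated foliation in which every cusp leaf is active.
\end{lemma}

\begin{proof}
In case (i) this is already so. Assume (ii), and let $\ell$ be a flat cusp leaf. We will decrease the number of cusp curves abutted by flat leaves. Let $\Sigma$ be the surface obtained from $\ell$ by capping its circles on the walls and adding the cusp curves it abuts.

Suppose $\Sigma$ is noncompact. Blow up the sheets containing its normals, using trivial representations. This thickens $\ell$ to an interval bundle. Within that bundle, shear along a proper ray issuing from a wall, by a map which is $<\id$ on the whole open fiber. The result is still a foliation, since in each chart the lengths of the inserted intervals tend to zero. Every leaf meeting the open bundle is now active, and the others are unchanged.

Suppose $\Sigma$ is compact, and let $\tilde\Sigma$ be its double cover by normals. In its sheet, each boundary circle of $\tilde\Sigma$ borders a component of $\bdry_hV$. Call the circle {\it capped} if that component is a disc. No cusp curve bounds a disc on its thick side in any $\hat L$, because pushing such a disc slightly along its normals would give a disc of contact. This has two consequences.

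First, a planar component of $\tilde\Sigma$ has at least two uncapped circles. Second, an uncapped circle is essential in $\hat L$. For a disc bounded by it would contain the adjacent component of $\bdry_hV$, and a second boundary circle of that component would bound a disc on its thick side.

We claim that $\ell$ contains a two-sided simple loop $\gamma$ whose two lifts to $\tilde\Sigma$ are essential in their capped sheets. If $\Sigma$ has a two-sided nonseparating loop, use it; its lifts are nonseparating. If a component of $\bdry\Sigma$ has both lifts uncapped, use a parallel loop. In the remaining case $\Sigma$ is a sphere or projective plane with discs removed, so $\tilde\Sigma$ is planar. By the first consequence there are distinct uncapped circles $c_1,c_2$ such that $c_1$ lies in the same component as the mate $c_2'$ of $c_2$ under the covering involution. They lie over different components of $\bdry\Sigma$. Join these by an embedded arc having a lift from $c_1$ to $c_2'$, and let $\gamma$ bound a neighborhood of the arc and the two components. Each lift of $\gamma$ cobounds a pair of pants with one capped and one uncapped circle. So it is essential, and the claim follows.

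Blow up on both sides of $\gamma$ using Lemma \ref{reps}(a). In the intervals inserted below and above $\ell$ there are points $a$ and $b$ which $\gamma$ moves towards $\ell$. The segment $[a,b]$ sweeps out a band inside the inserted bundle. Now apply Lemma \ref{kill}.
\end{proof}

\begin{lemma}\label{spheres}
If every cusp leaf is active, and $B$ is not a sphere or a projective plane, then no $\hat L$ is a sphere.
\end{lemma}

\begin{proof}
This is Reeb's stability argument. Call a sheet $L$ spherical if $\hat L$ is a sphere. Such a sheet has no active points, so it contains no cusp curve. It is therefore a closed component of $\bdry_hV$ or a cover of a closed flat leaf. The holonomies of its boundary circles, on the side of its normals, are all $\le\id$ and their product is the identity. So they are all trivial near $L$, and $L$ begins a product family of spherical sheets.

Consider a fiber meeting $L$, and the set of its points whose normals lie in spherical sheets. We have shown that this set is open. Along a component of it the sheets form a family of copies of $L$, moving monotonically along the fibers. At an end of the component the copies converge, and the normals pointing back towards the family form a sheet covered by $L$. That sheet is spherical too. So the set is the whole fiber, and this fiber contains no cusp point. Thus the image of $\hat L$ in $B$ misses the branch locus, and $\hat L$ covers $B$.
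\end{proof}

Next we standardize the foliation along $\bdry_hV$. A sheet containing a component of $\bdry_hV$ with boundary contains an active point, so it is noncompact. Blow it up using Lemma \ref{reps}(b), with $C$ the set of its circles in $\bdry_hV$ over principal holes. A closed component of $\bdry_hV$ has positive genus by Lemma \ref{spheres}. Blow it up using Lemma \ref{reps}(c). We then have:
\begin{enumerate}
\item[(P1)] every cusp leaf is active;
\item[(P2)] the holonomy germ along each component of $\bdry_hV$ is the germ at $-\infty$ of an affine representation, in which every circle over a principal hole acts by a nontrivial translation.
\end{enumerate}
By (P2), every leaf passing close enough to $\bdry V$ is active. So the union $\Lambda$ of the flat leaves is a compact subset of $V^\circ-\bdry V$. The modifications in the next section take place away from $\bdry V$, and they preserve (P1) and (P2).

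\section{Minimal Sets}\label{minimal}

The goal of this section is to make $\Lambda$ empty. Flat leaves meet the walls in circles. Filling these with parallel discs, we regard $\Lambda$ as a lamination in $\intr V$. It suffices to eliminate its minimal sets. A minimal set has empty interior, since otherwise it would be open and closed in $\intr V$. So it is either a closed leaf or {\it exceptional}, that is, transversally a Cantor set.

Let $X$ be exceptional. A normal at a point of $X$ is a {\it border normal} if it points into a gap of $X$. The border normals form noncompact surfaces covering leaves of $X$, which we call border sheets. They inherit triangulations from $B$. A border normal $\sigma$ is {\it regular} if the fiber, followed from $\sigma$, returns to $X$ before meeting $\bdry V$. It then arrives at another border normal $\tau(\sigma)$. The regular normals form an open set. On it $\tau$ is a free involution which commutes with $\pi$ and reverses orientation. Since $X$ has positive distance from $\bdry V$, and a box contains only finitely many long gaps, the nonregular normals lie in finitely many triangles.

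A {\it packet} is a closed flat leaf, or a compact connected region of $\intr V$ bounded by finitely many closed flat leaves. A fiber can leave such a region only through these leaves, so the region is an interval bundle over a closed surface.

The following finiteness statement is classical for foliations; see \cite{HH}.

\begin{lemma}\label{finite}
There are finitely many exceptional minimal sets, and the closed flat leaves lie in finitely many disjoint packets.
\end{lemma}

\begin{proof}
For each minimal set $X$ we find an open fiber segment $U$ meeting $X$, as follows.

Let $X$ be exceptional. Suppose another minimal set meets one of the gaps over a connected set of regular normals. Then it meets all of them. If the set runs through infinitely many triangles, these gaps become arbitrarily short, and the two minimal sets intersect. Now a finite subcomplex of the border sheets has only finitely many bounded complementary components. Hence, outside finitely many triangles, border normals point into gaps which meet no minimal set. We can therefore choose $U$ to meet no minimal set except $X$.

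Let $X$ be a closed leaf and $x\in X$. On each side of $x$ the holonomy is generated by finitely many maps. If another minimal set comes close enough to $x$ on that side, its point nearest to $x$ is fixed by all the generators. So it is a closed leaf parallel to a sheet of $X$. The common fixed set of the generators is closed. Hence for short $U$ all the minimal sets meeting $U$ are closed leaves in one packet.

Every leaf of $\Lambda$ accumulates on a minimal set, so it meets one of the segments $U$. By compactness finitely many segments suffice. Finally, the components of a finite union of packets are packets.
\end{proof}

\begin{lemma}\label{nonplanar}
If an exceptional minimal set has a leaf which is not a plane, the number of exceptional minimal sets can be decreased.
\end{lemma}

\begin{proof}
That leaf of the minimal set $X$ contains an essential two-sided simple loop $\gamma$, based at a point $x$. Take a thin band around $\gamma$, with return map $h$. We may suppose $X$ accumulates at $x$ from above. Choose $y\in X$ slightly above $x$ so that $(x,y)$ meets $X$.

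If $h(y)\ne y$, put $b=y$. Otherwise the band contains a simple loop $\gamma_y$ through $y$. Blow up the sheet of the upper normal at $y$ so that $\gamma_y$ acts nontrivially. If $\gamma_y$ is essential, Lemma \ref{reps}(a) allows this. If it bounds a disc, drill a hole in the disc and apply Lemma \ref{reps}(b) to one circle inside it. Let $b$ be a point of the inserted interval which is moved by $h$.

Next blow up the sheet of the upper normal at $x$, using Lemma \ref{reps}(a) for $\gamma$. Choose $a$ in the inserted interval so that $h$ moves $a$ and $b$ in opposite directions. The segment $(a,b)$ contains everything that replaced $(x,y)$. By minimality it meets every leaf of $X$ and every inserted leaf. After applying Lemma \ref{kill}, all flat leaves are old flat leaves outside $X$.
\end{proof}

A minimal set of planes has no loop along which to shear. We replace it by closed leaves.

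\begin{lemma}\label{planar}
If all leaves of an exceptional minimal set are planes, the number of exceptional minimal sets can be decreased.
\end{lemma}

\begin{proof}
{\it Step 1: a neighborhood bounded by spheres.} The border sheets of the minimal set $X$ are planes, and finitely many of them contain nonregular normals. Let $L$ be one of these, and let $D\subset L$ be a disc containing all the nonregular normals of $L$ in its interior. Then $\tau$ embeds $L-\intr D$ properly in a border sheet $L'$. The image is $L'-\intr D'$ for a disc $D'$. The sheet $L'$ also contains nonregular normals, since otherwise $\tau(L')$ would be all of $L$. Moreover $L'\ne L$. Otherwise $\tau$ would be an orientation reversing involution of a neighborhood of $\infty$ in $L\cup\{\infty\}$ with an isolated fixed point, which is impossible.

Thus these sheets fall into pairs. Choose $D$ and $D'$ for each pair, with boundaries in general position and away from the holes. Let $N$ be the union of $X$ and all the gaps whose border normals lie outside the interiors of these discs. Then $N$ is a compact connected submanifold of $\intr V$, bounded by spheres $D\cup(\bdry D\times I)\cup D'$. With its fiber segments it is the fibered neighborhood of a branched surface $B_0$ fully carrying $X$. The discs form $\bdry_hN$ and the annuli form $\bdry_vN$.

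{\it Step 2: an invariant measure.} The argument here is of the kind introduced by Sacksteder \cite{Sa}. Triangulate $B_0$, and let $K$ be the intersection of $X$ with the fibers of $N$ over the vertices. It is a finite union of ordered Cantor sets. Transport along edges gives finitely many monotone bijections between clopen intervals of $K$. We call their compositions {\it words}. Every orbit is dense.

No word $w$ maps a closed interval $A\subset K$ onto a proper subset of itself. Indeed, if $w(A)\subset A$, the increasing map $w^2$ has a fixed point in $A$. Its fixed set in $A$ is closed, and it is open because the leaves are simply connected. With one of two adjacent points it contains the other. So it is all of $A$.

Partition $K$ into $m$ clopen intervals $Q_i$. By minimality there is a clopen interval $J$ which, for each $i$, is mapped by some word onto a proper subset of $Q_i$. Call a clopen interval {\it small} if some word maps it into $J$. By the last paragraph a small interval contains no $Q_i$, so it meets at most two of them. By minimality and compactness every clopen interval $A$ can be partitioned into finitely many small ones. Let $\nu_m(A)$ be the least number needed.

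The function $\nu_m$ is monotone and invariant under words. It is additive on two adjacent intervals up to an error of 1. Its total over the fibers is at least $m/2$. Divide by this total, and let $m\to\infty$ along a subsequence. The limit defines an invariant probability measure $\mu$ on $K$. It has full support and no atoms, since the orbits are dense and infinite.

{\it Step 3: closed surfaces.} On each fiber the function $t(x)=\mu\{y:y<x\}$ is at most two-to-one. In this coordinate our finitely many generators have the form $t\mapsto\pm t+c_j$. Hence the leaves of $X$ have polynomial growth.

We now average as in \cite{Pl}. Let $F_n$ be the union of the triangles of a fixed leaf having a vertex within distance $n$ of a base point, and let $|F_n|$ be their number. Along a subsequence, the size of $\bdry F_n$ is $o(|F_n|)$. Along a further subsequence, the proportions of triangles of $F_n$ over the various triangles of $B_0$ converge to a solution $w$ of the branch equations. All its weights are positive, because by minimality every ball of a certain fixed radius in the leaf passes over every triangle. Let $\chi$ be the linear function of the weights which computes the Euler characteristic of a carried surface. Since $F_n$ is connected and planar,
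$$\chi(w)=\lim\chi(F_n)/|F_n|\le0 .$$

These linear conditions have rational coefficients, so they have a positive integer solution. Doubling it gives a closed surface $S\subset N$, transverse to the fibers, with $\chi(S)\le0$. We may isotope $S$ along the fibers to contain $\bdry_hN$. It then cuts $N$ into interval bundles. If we cap each boundary sphere of $N$ with $D\times I$, we get a closed connected manifold which $S$ cuts into interval bundles over closed surfaces. So the components of $S$ are all homeomorphic, and all these closed surfaces have $\chi\le0$. Hence each of our interval bundles $W\subset N$ has a base containing a one-holed torus or a one-holed Klein bottle.

{\it Step 4: refilling.} Discard the foliation inside $N$, and make the components of $S$ leaves. In each $W$ we construct a foliation with one new hole, extending the given foliation on $W\cap\bdry_vN$. Identify the open fiber with $\R$. The base minus the hole has free fundamental group. As generators we may take the boundary circles of the base, two generators $f,g$ of the torus or Klein bottle, and possibly some others. The new hole then represents $kv$, where $k$ does not involve $f$ or $g$, and $v$ is $fgf^{-1}g^{-1}$ or $fgf^{-1}g$.

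The holonomies of the boundary circles are prescribed. Assign any homeomorphisms of the correct orientation type to the other generators in $k$. Any homeomorphism $v<\min(k^{-1},\id)$ is conjugate to $z\mapsto z-1$. This translation is a commutator of increasing affine maps. It also equals $fgf^{-1}g$ for $f(z)=-z/2$ and $g(z)=z-2$. So in both cases we can arrange $kv<\id$ on all of $\R$. We give all other holes trivial holonomy within $W$.

Every leaf meeting the interior of some $W$ is now active. The flat leaves are the components of $S$ and the old flat leaves which miss $N$.
\end{proof}

\begin{lemma}\label{closed}
If there are no exceptional minimal sets, then $\Lambda$ can be made empty.
\end{lemma}

\begin{proof}
Let $Q$ be one of the disjoint packets of Lemma \ref{finite}. Its outward normals form one or two compact sheets. These have positive genus by Lemma \ref{spheres}, so the base surface of $Q$ has $\chi\le0$. (If $Q$ is a single leaf, it is its own base.) Choose a two-sided simple loop $\gamma$ in the base which is nonzero in real homology. In the nonorientable case the boundary of a M\"obius band will do.

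Let $L$ be an outward sheet. Its holonomy germ is nontrivial, for otherwise closed flat leaves would accumulate on $Q$ from outside. The group $\pi_1(L)$ is generated by nonseparating simple loops, so one such loop $\gamma'$ has nontrivial germ. Choose $\varphi\in H^1(\hat L;\R)$ which is positive on the lifts of $\gamma$ in $L$ and nonzero on $\gamma'$. To get it, pull back a class from the base and perturb. Blow up $L$ using Lemma \ref{reps}(c). All leaves inside the new collar are active, but its outer boundary is a new closed flat leaf.

Choose $b$ just beyond the collar and moved by $\gamma'$. Since $\varphi(\gamma')\ne0$, there is a point $a$ in the collar which $\gamma'$ moves in the opposite direction. Lemma \ref{kill} now destroys the new closed leaf. If $b$ is close enough to the collar, the modification misses the other packets. It also misses a smaller collar of $Q$. Do this for each outward sheet.

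Since $\varphi$ is positive on the lifts of $\gamma$, these lifts move the points of the smaller collars which are near $-\infty$ towards $Q$. So there is a fiber segment crossing $Q$, with ends in these collars, which $\gamma$ maps into its own interior. It sweeps out a band, since $\gamma$ is simple in the base. It meets every leaf in $Q$, and Lemma \ref{kill} destroys all the flat ones.

We have removed one packet without creating any minimal set. After finitely many repetitions there are no minimal sets, and $\Lambda$ is empty.
\end{proof}

\section{From Foliation to Connection}\label{spread}

\begin{proof}[Proof of Proposition \ref{key}]
By Sections \ref{boundary} and \ref{minimal} we have a perforated foliation which satisfies (P2) and has no flat leaves. Choose a fiber in the wall of each principal hole. By (P2), the interior points of these fibers which are not active form a compact set $Z$.

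Each $x\in Z$ is joined to an active point by an embedded arc in its leaf. Thicken this arc to a fence whose initial segment $J_x$ is a neighborhood of $x$, and whose terminal end consists of active points. Shear by a map $g$ which is $<\id$ on $\intr J_x$. This lowers the holonomy of the principal hole and makes all of $\intr J_x$ active. If $g$ is close enough to the identity, the holonomy at the terminal end remains $\le\id$, with the same active points.

Finitely many of the segments $\intr J_x$ cover $Z$. A fence with an active terminal end persists under small changes of the foliation. So we can perform the corresponding shears one after another, each sufficiently small. Afterwards no principal hole has an interior fixed point, and the induced connection is negative.

On each side of each marked point, (P2) provides an affine coordinate $z$ tending to $-\infty$. Reparametrize the fibers $I_v$ so that the distance to the marked point is $1/|z|$ near it. Then every panel map is fractional linear near both ends. Replace it by a uniformly close piecewise projective map which agrees with it near the ends. Near the top and bottom of a box the holonomy has not changed. On the remaining compact interval the inequality $h_E<\id$ persists.
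\end{proof}

\section{Smoothing and Purification}\label{purify}

\begin{proof}[Proof of Proposition \ref{smooth}]
{\it Step 1: a smooth connection.} We use the change of coordinate of Muller and Tsuboi \cite{Ts}. Let $t$ be the distance to a marked point, on one side of it. At the ends of panels the connection has the form $s\mapsto\lambda s+c$, where $s=1/t$ and $\lambda>0$. Introduce $u$ by $s=\exp(e^{1/u})$. The map becomes $u\mapsto u'$, where
$$\frac1{u'}=\frac1u+\log\bigl(1+e^{-1/u}\log(\lambda+c/s)\bigr).$$
The last term is smooth and vanishes to infinite order at $u=0$. So the map is infinitely tangent to the identity. Conjugate the connection by homeomorphisms of the fibers $I_v$ which make $\pm u$ a smooth coordinate near each marked point. Then approximate the panel maps by diffeomorphisms, without changing them near their ends. The connection is still negative, and the two maps over a branch edge fit together smoothly.

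{\it Step 2: a contamination.} Near each $I_v$ take the horizontal foliation of a model chart. Foliate the rectangle over each edge smoothly so as to realize the connection. Extend sideways by flowing along a lift of a vector field transverse to the edge, chosen tangent to $\bdry_hV$ and horizontal in the vertex charts. This gives a smooth foliation over a neighborhood of the 1-skeleton, tangent to $\bdry_hV$.

To fill the box over $E$, let $\beta:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to 0 near 0 and to 1 near 1. Put $h_x=\id+\beta(x)(h_E-\id)$, and define $Y$ by $Y(x,h_x(z))=\beta'(x)(h_E(z)-z)$. On the unit cube consider
$$\alpha=dz-(1-\beta(y))\,Y(x,z)\,dx,\qquad \alpha\wedge d\alpha=-\beta'(y)\,Y\,dx\wedge dy\wedge dz .$$
This is a positive confoliation tangent to the top and bottom. It is contact wherever $\beta'(x)\beta'(y)>0$ and $0<z<1$. Over a collar of the boundary of the square it is a foliation with holonomy $h_E$. Two such foliations with the same holonomy differ by a fiber-preserving diffeomorphism, and this extends over the square because $\mathrm{Diff}_+[0,1]$ is convex. So the cube can be glued into the box.

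We obtain a positive contamination $\xi$. Every point of $\intr V$ lies at an interior height of some box. It can therefore be joined to the contact region by an arc in $\intr V$ tangent to $\xi$.

{\it Step 3: purification.} We use the method of \cite[Section 2.8]{ET}. Such an arc lies in the interior of a chart $[-1,1]^3\subset\intr V$ in which $\xi=\ker(dz+f\,dx)$, with $\bdry f/\bdry y\le0$ everywhere and $\bdry f/\bdry y<0$ for $y\ge1/2$. Let $\psi(x,z)$ be positive on the open square and vanish to infinite order on its boundary. Let $\eta(y)$ vanish to infinite order at $\pm1$, with $\eta'<0$ on $(-1,1/2]$. For small $\varepsilon>0$, replacing $f$ by $f+\varepsilon\psi\eta$ makes the whole open chart contact and changes nothing outside it. Since the plane field changes only within the new contact region, every interior point is still joined to that region by a tangent arc.

Charts of this kind persist, slightly deformed, under $C^\infty$-small perturbations. So finitely many arbitrarily small modifications make $\xi$ contact on any given compact subset of $\intr V$. Exhaust $\intr V$ by compact sets $K_1\subset K_2\subset\cdots$, and at the $n$-th stage make $\xi$ contact on $K_n$. Take the perturbations so small that they converge in $C^\infty$ on $V$, that transversality to the fibers persists, and that the contact inequality obtained on each $K_n$ survives in the limit. None of them changes $\xi$ along $\bdry V$. The limit is a pure positive contamination carried by $B$.
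\end{proof}

\end{document}
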